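\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ot}{\widetilde O}

\title{Almost-Linear Time Approximation Algorithm for\\ Non-Bipartite Matching under Powers of Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum-cost non-bipartite matching when a pair of points costs the $p$-th power of their distance: given $n$ points and a constant $p\ge 1$, we must split the points into pairs so that the sum of these powers is minimized. The case $p=2$ is the non-bipartite root-mean-square matching problem.
Near-linear time approximation schemes are known for $p=1$ in Euclidean spaces of fixed dimension, and the bipartite problem reduces to minimum-cost flow for every $p$. Neither method applies to non-bipartite matching with $p>1$, for which the best bound known to us is $\Ot(n^{3/2})$, even in the plane.
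We give a randomized algorithm that, for any constants $\varepsilon,\gamma>0$, computes a $(1+\varepsilon)$-approximate solution in $O(n^{1+\gamma})$ time with high probability. It works in metrics of bounded doubling dimension and in planar graph metrics, and it allows each point to stay unmatched at an individual penalty.
\end{abstract}

\section{Introduction}
Splitting a point set into close pairs is a basic problem in geometric optimization. When a pair costs its distance, the problem is well understood. In the plane it can be solved exactly in $\Ot(n^{3/2})$ time~\cite{Var98}, and in fixed dimension it has near-linear time approximation schemes~\cite{Arora98,VA99}. Often, however, the natural cost is the \emph{squared} distance. For example, the variance within a pair is proportional to it, and optimal pairings under quadratic costs are used in the design of experiments~\cite{GLSR04}. Squared distances violate the triangle inequality, on which these approximation schemes rely.

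For \emph{bipartite} matching, this difficulty has been overcome. Lahn and Raghvendra~\cite{LR21} gave an $\Ot(n^{5/4})$-time approximation scheme for squared distances in the plane. An almost-linear bound for every power now follows by covering the pairs with few complete bipartite graphs and applying the minimum-cost flow algorithm of Chen et al.~\cite{CKLPPS22}; see~\cite{CCCK24} for this method.

There is no comparable tool for non-bipartite matching. The fastest algorithms for minimum-cost perfect matching in sparse graphs take $\Ot(m\sqrt n)$ time for polynomially bounded costs~\cite{GT91,DPS18}; see~\cite{MIG26} for a recent overview. On a sparse representation of the instance, they give a $(1+\varepsilon)$-approximation in $\Ot(n^{3/2})$ time. The recent almost-linear time algorithm for maximum \emph{cardinality} matching~\cite{OpenAI26} does not improve this bound, because the reduction from weighted matching loses a factor of the largest weight~\cite{Pettie12}. This leaves open whether non-bipartite matching under squared distances can be approximated in almost-linear time.

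\medskip
We answer this question for every power, and in the presence of penalties. We are given a finite set $X$ in a space with metric $d$, a constant $p\ge1$, and penalties $\pi\colon X\to[0,\infty]$. A \emph{matching} $M$ is a set of disjoint pairs of points of $X$, and its \emph{cost} is
\[
\sum_{\{u,v\}\in M} d(u,v)^p+\sum_{v\text{ unmatched}}\pi(v).
\]
We write $\OPT$ for the minimum cost and assume that it is finite. Perfect matching is the case $\pi\equiv\infty$.

\paragraph*{Our result.}
A metric has \emph{bounded doubling dimension} if every ball is covered by $O(1)$ balls of half its radius. This includes $\mathbb R^k$ with any norm, for constant $k$.

\begin{theorem}\label{thm:main}
Fix $p\ge1$ and $\varepsilon,\gamma>0$. Let $X$ be a set of $n$ points in a metric space of bounded doubling dimension, or a set of vertices of a connected $n$-vertex planar graph with its shortest-path metric. For any penalties, we can compute in $O(n^{1+\gamma})$ time a matching whose cost is at most $(1+\varepsilon)\OPT$ with high probability.
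\end{theorem}

To our knowledge, this is the first approximation scheme for any $p>1$ that runs in almost-linear time. There is no assumption on the spread of $X$. We count an arithmetic operation, a $p$-th power or root, and a distance evaluation in the doubling case as one step each. The hidden constant grows very quickly with $1/\varepsilon$ and $1/\gamma$, and we do not obtain a polynomial dependence on $1/\varepsilon$.

\paragraph*{Additional related work.}
For bipartite matching with $p=1$, Raghvendra and Agarwal~\cite{RA20} gave a near-linear time approximation scheme in fixed dimension, and Oh, Park, and Song~\cite{OPS26} gave one for doubling metrics with penalties. Duan and Pettie~\cite{DP14} approximate a maximum-weight matching of a general graph in linear time. Their error is relative to the total weight, so it does not yield an approximate minimum-cost matching, but we use their algorithm as a subroutine.

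We also use several classical ideas. The relation between joins, matchings, and undirected graphs with negative weights is developed in~\cite{EJ73,Sebo90,GS13}. Charging a small amount per edge to keep augmenting paths short goes back to Gabow and Tarjan~\cite{GT91}. Our shortcut graphs adapt the near-additive spanners and emulators of Elkin and Peleg~\cite{EP04} and Thorup and Zwick~\cite{TZ06}, and we choose our scales by shifting~\cite{HM85}. Rearrangeable networks are used to sparsify matching instances in, for example,~\cite{OpenAI26}.

\paragraph*{Terminology for joins.}
Graphs are undirected and may have parallel edges. The \emph{size} of a graph is its number of vertices and edges, and a graph is \emph{subcubic} if all degrees are at most three. Paths are simple, and a single vertex is a path of weight zero. We write $\oplus$ for symmetric difference and $\odd(Z)$ for the set of vertices of odd degree in an edge set $Z$. Given a set $T$ of \emph{terminals}, the \emph{defects} of $Z$ are $\df(Z)=T\oplus\odd(Z)$. An edge set without defects is a \emph{$T$-join}. For edge weights $w$ and $\lambda>0$, let
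\[
\Phi_\lambda(Z)=w(Z)+\lambda\,|\df(Z)|.
\]
The notation $\Ot(\cdot)$ hides constants and polylogarithmic factors that may depend on $p,\varepsilon,\gamma$ and the doubling dimension.

\section{Obstacles and Overview of the Approach}
A natural plan is to handle pairs in order of increasing length. We explain why the direct version of this plan fails and how we repair it.

\paragraph*{The bounded-range case.}
Suppose that leaving a vertex unmatched costs $\lambda$, and that an error of $\delta$ per edge is acceptable. Then the algorithm of Duan and Pettie finds a good matching in $\Ot(m\lambda/\delta)$ time. This is fast if all relevant costs are within a factor $n^{\gamma}$ of each other. In general, the costs can only be confined to a polynomial range, which splits into a constant number of such \emph{classes}.

\paragraph*{Why the classes cannot be treated separately.}
Take $p=2$. Place one point at each of the positions $0$ and $k$ on a line, and two nearly coincident points at each of $1,\dots,k-1$. Matching the two ends directly costs $k^2$, while shifting every pair by one position costs only about $k$. Thus a chain of short pairs acts as a cheap wire over a distance far beyond its own scale. We can neither fix the short pairs nor snap them to a coarse grid. Moreover, many long augmenting paths may compete for one wire, so it is not clear that the short pairs can be summarized by pairwise distances.

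\paragraph*{Our approach.}
We first show that this competition can be priced. We allow a point to have several partners, and charge a fixed price whenever two of them belong to the same class. Any such solution can be turned into a matching by shortcutting paths of two edges. If the two edges are in the same class, the price pays for the shortcut. Otherwise, the shorter edge is negligible. The relaxed problem is a $T$-join problem in a sparse graph with some negative edges.

We then solve the join problem one class at a time. After solving a class with a penalty $\lambda$ per defect, every path has residual weight at least $-2\lambda$. This has two consequences. Residual distances satisfy the triangle inequality up to $O(\lambda)$, and any $k$ residual paths can be used together at an extra cost of $O(k\lambda)$. Hence the whole class can be replaced by a sparse graph whose weights are positive and of order $\lambda$, and the next class again has bounded range. The additive errors occur only at defects and at the endpoints of longer pairs. A suitable choice of $\lambda$ and of the class boundaries makes them negligible.

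\section{The Algorithm}\label{sec:alg}
We first reduce the problem to a join problem, and then describe how we solve it. Assume that $\varepsilon\le1$. Let $h\ge2$ be a sufficiently large constant depending on $p$ and $\gamma$, and let $\kappa=h^2$ and $\eta=\varepsilon/(10h)$.

\paragraph*{Preparation.}
A \emph{bundle} is a triple $(L,R,\ell)$ of nonempty sets $L,R\subseteq X$ and a \emph{length} $\ell$ such that $d(u,v)\le\ell$ for all $u\in L$ and $v\in R$. It \emph{contains} these pairs, and its \emph{size} is $|L|+|R|$. Note that any two points of $L\cup R$ are within distance $2\ell$. The following lemma is the only place where we use the geometry. We prove it in Section~\ref{sec:bundles}.

\begin{lemma}\label{lem:bundles}
In $\Ot(n)$ time, we can either find a matching of cost zero, or rescale the instance and compute a number $\Delta=O(n^2)$, a family of bundles of total size $\Ot(n)$, a set $X_0\subseteq X$, and a length $\ell(v)\ge\pi(v)^{1/p}$ for each $v\in X_0$, with the following properties.
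\begin{enumerate}
\item All lengths lie in $[1,\Delta]$.
\item There is a matching $M^*$ whose unmatched points lie in $X_0$, and an assignment of each pair of $M^*$ to a bundle containing it, such that the sum $w^*$ of the $p$-th powers of the lengths of its pairs and unmatched points is at most $\min\{(1+\eta)\OPT,\Delta^p\}$. Here a pair has the length of its bundle.
\end{enumerate}
\end{lemma}

\subsection{Join Graph}
Let $g=\max\{g_0,\lceil\log_2(4\Delta)/(h-1)\rceil\}$, where $g_0$ is a sufficiently large constant. For a \emph{shift} $a\in\{1,\dots,g\}$, define
\[
r_j=2^{jg-a}\quad\text{and}\quad P_j=(4r_j)^p\qquad(j=0,\dots,h).
\]
Then $r_0<1$ and $r_h\ge4\Delta$. A bundle or a point of $X_0$ is in \emph{class} $j$ if its length lies in $(r_{j-1},r_j]$.

For each bundle $Q=(L,R,\ell)$, we build a layered directed network with first layer $L$, last layer $R$, and $\nu_Q=O(\log n)$ layers of arcs. It has size $O((|L|+|R|)\log n)$, and any one-to-one correspondence between a subset of $L$ and a subset of $R$ can be routed along paths with no common internal vertex. Such a network is obtained from a Bene\v s network~\cite{Benes65} by viewing each wire as a vertex and attaching the points to distinct inputs and outputs.

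The \emph{join graph} has the vertices $X$, a vertex $o$, and further vertices called \emph{gates}. For $j=1,\dots,h$, its edge set $E_j$ consists of the following edges.
\begin{itemize}
\item Each point $v\in X$ has a gate $v^j$, joined to $v$ by a \emph{link} of weight $-P_j$.
\item Consider the network of a bundle $Q=(L,R,\ell)$ of class $j$. In its first and last layers, each point $v$ is replaced by $v^j$. Each internal vertex is split into two gates, one for the incoming arcs and one for the outgoing arcs, joined by a \emph{link} of weight $-2P_j$. Each arc becomes an undirected edge, still called an \emph{arc}, of weight $2P_j+(\ell+2r_{j-1})^p/\nu_Q$. We call the second term its \emph{base weight}.
\item Each point $v\in X_0$ of class $j$ is joined to $o$ by a \emph{penalty edge} of weight $\ell(v)^p$.
\end{itemize}
The terminal set $T_0$ is $X$ if $|X|$ is even, and $X\cup\{o\}$ otherwise. The join graph has size $\Ot(n)$, and every gate is incident to exactly one link.

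For $Z\subseteq E_j$ and a gate $x$ of class $j$, let $a_x$ be the number of arcs of $Z$ at $x$, and let $z_x\in\{0,1\}$ indicate whether the link at $x$ is in $Z$. Then
\begin{equation}\label{eq:weight}
w(Z)=(\text{base weights in }Z)+(\text{penalty edges in }Z)+P_j\sum_x(a_x-z_x).
\end{equation}
In particular, a path from $u\in L$ to $v\in R$ that follows the network of $Q$ has weight exactly $(\ell+2r_{j-1})^p$.

To turn a join into a matching, we use a well-known pairing of the vertices of a tree; compare~\cite{Sumner74}.

\begin{lemma}\label{lem:tree}
In linear time, we can pair the vertices of a rooted tree, except for the root if their number is odd, so that the pairs are connected by edge-disjoint paths with one or two edges.
\end{lemma}
\begin{proof}
Process the vertices from the leaves to the root. At a vertex $v$, pair its unpaired children with each other through $v$. If one is left over, pair it with $v$. Afterwards, all proper descendants of $v$ are paired. The edge from a child to its parent is used only by the pair containing the child.
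\end{proof}

\begin{lemma}\label{lem:round}
Given a $T_0$-join $K$ of the join graph, we can compute a matching of cost at most $w(K)$ in $\Ot(n)$ time.
\end{lemma}
\begin{proof}
Every gate has even degree in $K$. Thus a gate $x$ of class $j$ contributes $2P_j\lfloor a_x/2\rfloor$ to~\eqref{eq:weight}.

Consider a bundle $Q=(L,R,\ell)$ of class $j$, and let $\nu=\nu_Q$. Let $f_i$ be the number of arcs of $K$ in the $i$-th layer of its network, let $f=\min_i f_i$, and let $e_Q$ be the sum of $\lfloor a_x/2\rfloor$ over its internal gates. The two gates $x,y$ of an internal vertex satisfy $a_x\equiv a_y\pmod 2$, and hence $|a_x-a_y|\le2\lfloor a_x/2\rfloor+2\lfloor a_y/2\rfloor$. It follows that all $f_i$ have the same parity, and
\[
(f_1-f)+(f_\nu-f)\le\sum_i|f_i-f_{i+1}|\le2e_Q.
\]
The first and last layers give $f_1$ arc ends at points of $L$ and $f_\nu$ arc ends at points of $R$. We join $f$ ends in $L$ to $f$ ends in $R$ by \emph{regular} edges, and join the remaining ends arbitrarily by at most $e_Q$ \emph{irregular} edges. A regular edge has length at most $\ell$ and receives a budget of $(\ell+2r_{j-1})^p$ from the base weights. An irregular edge has length at most $2r_j$ and receives a budget of $P_j$ from the internal gates. We say that these edges are in class $j$.

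Let $F$ be the resulting multigraph on $X$. The degree of $v$ in $F$ is $\sum_j a_{v^j}$, which is odd unless the penalty edge of $v$ is in $K$. Therefore every component of $F$ with an odd number of points has a point whose penalty edge is in $K$. We take a spanning forest of $F$, root each odd tree at such a point, and apply Lemma~\ref{lem:tree}. The penalty edges pay for the unmatched points.

Consider a resulting pair, and let $j$ be the largest class on its path. If the path has an irregular edge of class $j$, the pair costs at most $(4r_j)^p=P_j$, which that edge pays. If it has two regular edges of class $j$ meeting at $v$, the pair also costs at most $P_j$. There are at most $\lfloor a_{v^j}/2\rfloor$ such pairs at $v$, so the gate $v^j$ pays for them. Otherwise, the path has one regular edge of class $j$ and at most one other edge, whose length is at most $2r_{j-1}$. Then the regular edge pays. Since the paths are edge-disjoint, no budget is used twice.
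\end{proof}

\subsection{Compressing a Class}
The following lemma replaces a join instance of bounded range by one whose weights are all large and positive. Part~(a) applies to edge sets with defects, since these will be repaired by higher classes. We prove the lemma in Section~\ref{sec:compress}.

\begin{lemma}\label{lem:compress}
For any constants $\eta\in(0,1)$ and $\kappa\in\mathbb N$, there is a constant $C$ with the following property. Let $G=(V,E)$ be a graph of size at most $m$ with terminals $T$ and weights $w$. Suppose that numbers $0<\theta\le P$ satisfy
\begin{equation}\label{eq:hyp}
|w(e)|\le P\ \text{ for all }e\in E,\qquad \Phi_P(Z)\ge\theta|Z|\ \text{ for all }Z\subseteq E.
\end{equation}
In $\Ot(m^{1+1/\kappa}P/\theta)$ time, we can compute a graph $H$ of size $\Ot(m^{1+1/\kappa})$ with $V\subseteq V(H)$ and weights $w_H$ in $[P,CP]$, terminals $T'\subseteq V(H)$, and a number $W\ge0$ such that the following hold.
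\begin{enumerate}
\item[(a)] With probability at least $1-m^{-10}$, for every $K\subseteq E$ there is $K'\subseteq E(H)$ with the same defects and
\[
W+w_H(K')\le(1+\eta)\,w(K)+CP\,|\df(K)|.
\]
\item[(b)] Given $K'\subseteq E(H)$ whose defects lie in $V$, we can compute within the same time bound a set $K\subseteq E$ with the same defects and $w(K)\le W+w_H(K')$.
\end{enumerate}
Here the defects of $K$ are taken with respect to $T$, and those of $K'$ with respect to $T'$.
\end{lemma}

\subsection{Procedure}
For each shift, we build the join graph and make two passes over the classes.

\paragraph*{Upward pass.}
Let $H_0$ be the edgeless graph on $X\cup\{o\}$. For $j=1,\dots,h$, let $G_j$ be $H_{j-1}$ together with $E_j$ and the gates of class $j$. We apply Lemma~\ref{lem:compress} to $G_j$ with terminals $T_{j-1}$, a size bound $m\ge n$, and
\[
P=3P_j,\qquad \theta=\frac{r_{j-1}^p}{3\max_Q\nu_Q}.
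\]
(If there is no bundle, we read the maximum as $1$.) Let $H_j,T_j,W_j$ be the output. We discard the shift if $T_h\ne\emptyset$.

\paragraph*{Downward pass.}
Let $K'_h=\emptyset$. For $j=h,\dots,1$, we apply part~(b) to $K'_j$ to obtain $K_j\subseteq E(G_j)$, and set $K'_{j-1}=K_j\cap E(H_{j-1})$. Finally, we let $K=\bigcup_j(K_j\cap E_j)$ and round $K$ by Lemma~\ref{lem:round}.

Among the shifts that were not discarded, we return the matching for which $\sum_jW_j$ is smallest.

\subsection{Guarantees}
The following three lemmas are proved in Section~\ref{sec:analysis}. Together with Lemmas~\ref{lem:bundles} and~\ref{lem:round}, they give Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:valid}
Every application of Lemma~\ref{lem:compress} satisfies its assumptions. For each shift that is not discarded, $K$ is a $T_0$-join with $w(K)\le\sum_jW_j$.
\end{lemma}

\begin{lemma}\label{lem:approx}
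With high probability, some shift has $T_h=\emptyset$ and $\sum_jW_j\le(1+\varepsilon)\OPT$.
\end{lemma}

\begin{lemma}\label{lem:time}
The algorithm runs in $O(n^{1+\gamma})$ time.
\end{lemma}

\section{Analysis of the Algorithm}\label{sec:analysis}
We first show that the two passes produce a join. We then compare its weight with that of $M^*$, and bound the running time.

\subsection{Correctness and Approximation Ratio}
\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Every edge of $E_j$ has weight at most $3P_j$ in absolute value. The weights of $H_{j-1}$ lie between $3P_{j-1}$ and $3CP_{j-1}$, and the latter is at most $3P_j$ if $2^{g_0}\ge C$.

Now let $Z\subseteq E(G_j)$. The edges of $H_{j-1}$ and the penalty edges have weight at least $\theta$, and every base weight is at least $3\theta$. A gate has a negative term in~\eqref{eq:weight} only if $a_x=0$ and $z_x=1$. The gates of class $j$ are not in $T_{j-1}$, so such a gate is a defect, and it contributes $P-P_j\ge\theta$ to $\Phi_P(Z)$. Each link of $Z$ is incident to such a gate or to an arc of $Z$, and each arc meets two links. Hence $\Phi_P(Z)\ge\theta|Z|$.

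For the downward pass, we show by decreasing induction on $j$ that
\[
T_j\oplus\odd(K'_j)=\odd\Bigl(\bigcup_{i>j}(K_i\cap E_i)\Bigr)\subseteq X\cup\{o\}.
\]
This holds for $j=h$. If it holds for $j$, then part~(b) applies, and $K_j$ has the same defects as $K'_j$. No gate of class $j$ is a terminal, a defect, or a vertex of $H_{j-1}$, so $\odd(K_j\cap E_j)\subseteq X\cup\{o\}$. The statement for $j-1$ follows. For $j=0$, it says that $K$ is a $T_0$-join. Finally, summing
\[
w(K_j\cap E_j)+w_{H_{j-1}}(K'_{j-1})\le W_j+w_{H_j}(K'_j)
\]
over $j$ gives $w(K)\le\sum_jW_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\ell_1,\ell_2,\dots$ be the lengths of the pairs and unmatched points of $M^*$, so that $w^*=\sum_i\ell_i^p$. For a given shift, define
\[
\psi_i=\sum_{j:\,r_j<\ell_i}r_j/\ell_i\le2.
\]
As the shift varies, the numbers $r_j$ are distinct powers of two. Thus the sum of $\psi_i$ over all $g$ shifts is also at most $2$. We fix a shift with $\sum_i\ell_i^p\psi_i\le2w^*/g$.

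Route the pairs of $M^*$ along disjoint paths in the networks of their bundles, and add the penalty edges of its unmatched points. This gives a $T_0$-join $K^*$. Let $b_j=w(K^*\cap E_j)$ and $Y_j=\odd(K^*\cap\bigcup_{i>j}E_i)$. Each $\ell_i>r_j$ contributes at most two vertices to $Y_j$. Therefore
\[
\sum_jb_j\le\sum_i\ell_i^p(1+2\psi_i)^p,\qquad
\sum_jP_j|Y_j|\le2\cdot4^p\sum_i\ell_i^p\psi_i.
\]
Since $(1+2\psi_i)^p\le1+O(\psi_i)$, a sufficiently large $g_0$ ensures that
\begin{equation}\label{eq:shift}
\sum_j\bigl(b_j+3CP_j|Y_j|\bigr)\le(1+\eta)w^*.
\end{equation}

Suppose that part~(a) holds in all $h$ applications for this shift, which happens with high probability. We construct sets $N_j\subseteq E(H_j)$ with defects $Y_j$, starting from $N_0=\emptyset$. The set $N_{j-1}\cup(K^*\cap E_j)$ has defects $Y_j$ in $G_j$, and we obtain $N_j$ from it by part~(a). Let $u_j=W_1+\dots+W_j+w_{H_j}(N_j)$. As every $W_i$ is nonnegative,
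\[
u_j\le(1+\eta)(u_{j-1}+b_j)+3CP_j|Y_j|.
\]
By~\eqref{eq:shift}, $u_h\le(1+\eta)^{h+1}w^*$. This is at most $(1+\eta)^{h+2}\OPT\le(1+\varepsilon)\OPT$. It is also at most $2\Delta^p$, which is less than the weight of any edge of $H_h$. Hence $N_h=\emptyset$, and $T_h=Y_h=\emptyset$.
\end{proof}

\subsection{Running Time}
\begin{proof}[Proof of Lemma~\ref{lem:time}]
The size bounds $m_j$ of the graphs $G_j$ satisfy $m_1=\Ot(n)$ and $m_{j+1}=\Ot(m_j^{1+1/\kappa})$. Since $(1+1/h^2)^h\le1+2/h$, we have $m_j^{1+1/\kappa}=\Ot(n^{1+2/h})$ for all $j\le h$. In each application, $P/\theta=\Ot(2^{gp})=\Ot(n^{2p/(h-1)})$. There are $O(\log n)$ shifts, so the total time is $\Ot(n^{1+2/h+2p/(h-1)})$. This is $O(n^{1+\gamma})$ for sufficiently large $h$.
\end{proof}

\section{Compression}\label{sec:compress}
In this section, we prove Lemma~\ref{lem:compress}. We first show how to compute an edge set that is nearly optimal for $\Phi_\lambda$. We then show how to find short paths in its residual graph, and use these paths to build $H$.

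\paragraph*{Two matching subroutines.}
We use the following known results. By a \emph{certificate} for a matching, we mean a dual solution and a nested family of blossoms that satisfy complementary slackness with it, with all blossom edges tight, as in the algorithm of Edmonds~\cite{Edmonds65}.

\begin{lemma}[Duan and Pettie~\cite{DP14}]\label{lem:DP}
Let $\Gamma$ be a graph of size $m$ with costs $|c(e)|\le\lambda$, and let $0<\xi\le\lambda$. In $\Ot(m\lambda/\xi)$ time, we can compute costs $c'$ with $|c'(e)-c(e)|\le\xi$ for all $e$, a matching $M$ that minimizes $c'(M)$ plus $\lambda$ times the number of unmatched vertices, and a certificate for $M$.
\end{lemma}

To obtain this form, run their algorithm on the weights $2\lambda-c(e)$, rounded to multiples of $\xi/4$, with relative accuracy $\Theta(\xi/\lambda)$. It returns a matching, blossoms, and nonnegative dual values that vanish on unmatched vertices. Every edge constraint is violated by at most $\xi$, and every matched or blossom edge is tight up to $\xi$. We change the weights of the latter edges and of the violated edges so that they are exactly tight.

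\begin{lemma}[Edmonds' search~\cite{Edmonds65,GMG86}]\label{lem:search}
Let $M$ be a minimum-cost perfect matching of a graph $\Gamma$ of size $m$, given with a certificate. Add a vertex $\rho$ adjacent to every vertex of $\Gamma$, with arbitrary costs. In $\Ot(m)$ time, we can compute, for every vertex $x$ of $\Gamma$, the minimum cost of a perfect matching of $\Gamma+\rho-x$. For a given $x$, we can then list an alternating path from $\rho$ to $x$ that turns $M$ into such a matching, in $\Ot(1)$ time per edge.
\end{lemma}

Indeed, one search from $\rho$ takes $O(m\log m)$ time~\cite{GMG86}. Since $\rho$ is adjacent to every vertex, the search ends with a single blossom with base $\rho$. The even alternating path to $x$ in this blossom gives an optimal matching by complementary slackness, and its cost is read off from the dual value of $x$. The path is listed by expanding blossoms, using lowest common ancestor queries to skip those that contribute no edge. See~\cite{GS13} for this description of undirected shortest paths.

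\subsection{Nearly Optimal Edge Sets}
For a subcubic graph $G$ with terminals $T$ and weights $w$, we define the usual matching graph $\Gamma$. Each vertex $v$ becomes a clique $\Gamma_v$ with edges of cost zero. It has three vertices if $v\in T$, and four otherwise. Each edge $e=uv$ becomes a \emph{connector} of cost $w(e)$ between $\Gamma_u$ and $\Gamma_v$, and distinct connectors have distinct endpoints. If we match the connectors of an edge set $K$, then an odd number of vertices remain in $\Gamma_v$ exactly when $v\in\df(K)$.

\begin{lemma}\label{lem:local}
Suppose that $|w|\le\lambda$, and let $M$ be the matching of $\Gamma$ given by Lemma~\ref{lem:DP}. Let $J$ be the set of edges whose connectors are in $M$. Then $M$ leaves exactly $|\df(J)|$ vertices unmatched, and every edge set $K$ satisfies
\[
\Phi_\lambda(J)\le\Phi_\lambda(K)+9\xi\,|J\oplus K|.
\]
\end{lemma}
\begin{proof}
No clique has two unmatched vertices, as matching them would improve $M$. This gives the first claim. Now take a matching $M_K$ that uses the connectors of $K$, is maximal in each clique, and agrees with $M$ in every clique not incident to $J\oplus K$. It leaves $|\df(K)|$ vertices unmatched. It differs from $M$ in $|J\oplus K|$ connectors and in at most four edges in each of at most $2|J\oplus K|$ cliques. The inequality follows from the optimality of $M$ for $c'$.
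\end{proof}

\subsection{Finding Residual Paths}
Let $0<\delta\le\lambda$. We call weights $\omega$ on a subcubic graph \emph{$(\lambda,\delta)$-stable} if $|\omega(e)|\le\lambda$ for all $e$, and
\begin{equation}\label{eq:stable}
\omega(Z)+\lambda\,|\odd(Z)|\ge\delta|Z|\qquad\text{for every edge set }Z.
\end{equation}
Then every edge set without odd vertices has nonnegative weight, and every path $\Pi$ satisfies $\omega(\Pi)\ge\delta|\Pi|-2\lambda$, where $|\Pi|$ is its number of edges. Let $\dist(u,v)$ be the minimum weight of a path from $u$ to $v$, and let $\dist(S,v)=\min_{u\in S}\dist(u,v)$. We have
\begin{equation}\label{eq:triangle}
\dist(x,z)\le\dist(x,y)+\dist(y,z)+4\lambda.
\end{equation}
To see this, follow a shortest path from $x$ to $y$ until it first meets a shortest path from $y$ to $z$, and continue along the latter. The two discarded subpaths have weight at least $-2\lambda$ each.

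\begin{lemma}\label{lem:query}
Let $G$ be a subcubic graph of size $m$ with $(\lambda,\delta)$-stable weights, and let $t\ge\lambda$. After $\Ot(mt/\delta)$ preprocessing time, we can answer the following \emph{query} in $\Ot(mt/\delta)$ time. Given a vertex set $S$, return for each vertex $v$ at most one path from $S$ to $v$, of weight at most $t+\lambda$. If $\dist(S,v)\le t$, a path is returned, and its weight is at most $\dist(S,v)+\lambda$.
\end{lemma}
\begin{proof}
Build $\Gamma$ for the weights $\omega$ and $T=\emptyset$. Apply Lemma~\ref{lem:DP} with penalty $2\lambda$ and $\xi=\delta\lambda/(100t)$. By~\eqref{eq:stable} and Lemma~\ref{lem:local} with $K=\emptyset$, we get $\delta|J|\le\Phi_{2\lambda}(J)\le9\xi|J|$. Hence $J=\emptyset$, and $M$ is a perfect matching without connectors.

For a query, join $\rho$ to the cliques of $S$ at cost zero and to all other cliques at cost $4t$, and apply Lemma~\ref{lem:search} to the costs $c'$. Let $\mu(v)$ be the minimum, over $x\in\Gamma_v$, of the cost of a perfect matching of $\Gamma+\rho-x$ minus $c'(M)$.

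Suppose that a path $\Pi$ from $S$ to $v$ has weight at most $t$. Then $|\Pi|\le3t/\delta$. Match the connectors of $\Pi$, match $\rho$ into the first clique of $\Pi$, delete a vertex of $\Gamma_v$, and rematch inside the cliques of $\Pi$. This changes at most $5|\Pi|+4$ edges of $\Gamma$. Thus $\mu(v)\le\omega(\Pi)+19\xi t/\delta\le\omega(\Pi)+\lambda/5$.

For each $v$ with $\mu(v)\le t+\lambda/2$, we list the corresponding alternating path. Let $\Gamma_u$ be its first clique, and let $Z$ be the set of edges of its connectors. Then $\odd(Z)=\{u\}\oplus\{v\}$. The path visits at most $|Z|+1$ cliques, so it has at most $4|Z|+3$ edges in $\Gamma$. If $c_0$ is the cost of its first edge, then
\[
\mu(v)\ge c_0+\omega(Z)-\xi(4|Z|+3)\ge c_0+\delta|Z|/2-2\lambda-3\xi.
\]
It follows that $c_0<4t$, so $u\in S$, and that $|Z|\le8t/\delta$. The first inequality now gives $\omega(Z)\le\mu(v)+35\xi t/\delta\le\mu(v)+\lambda/2$. We return any path from $u$ to $v$ in $Z$. The rest of $Z$ has no odd vertex, so this path has weight at most $\omega(Z)$.
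\end{proof}

Overlapping paths cannot simply be added, because a shared negative edge would be counted several times. The next lemma shows that the loss can be limited to $O(\lambda)$ per path.

\begin{lemma}\label{lem:merge}
Let $\Pi_1,\dots,\Pi_k$ be paths in a graph with $(\lambda,\delta)$-stable weights. In time near-linear in their total number of edges, we can compute an edge set $Z$ with $\odd(Z)=\bigoplus_i\odd(\Pi_i)$ and $\omega(Z)\le\sum_i(\omega(\Pi_i)+14\lambda)$.
\end{lemma}
\begin{proof}
We grow a forest, which initially consists of the at most $2k$ endpoints of the paths. For each $i$ in turn, cut $\Pi_i$ at the vertices of the current forest. Examine the pieces one by one, and add a piece if it joins two different components. Afterwards, the endpoints of $\Pi_i$ lie in the same component. Hence the final forest contains an edge set $Z$ with the required odd vertices, and we find it by a traversal from the leaves.

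Fewer than $2k$ pieces are added. Cutting them at the endpoints of later pieces gives fewer than $6k$ \emph{segments}. An internal vertex of a segment has degree two in the forest and is not an endpoint of any $\Pi_i$. Thus $Z$ is a union of segments. Suppose that $s_i$ of these segments came from $\Pi_i$. The rest of $\Pi_i$ consists of at most $s_i+1$ paths, so these $s_i$ segments have total weight at most $\omega(\Pi_i)+2\lambda(s_i+1)$. The lemma follows from $\sum_i(s_i+1)\le7k$.
\end{proof}

\subsection{Shortcut Graph}
We now replace stable weights by positive ones. Let $q=\lceil102\kappa/\eta\rceil$ and $\beta=2q^\kappa$.

\begin{lemma}\label{lem:shortcut}
Let $G$ be a subcubic graph of size at most $m$ with $(\lambda,\delta)$-stable weights $\omega$. In $\Ot(m^{1+1/\kappa}\lambda/\delta)$ time, we can compute a graph $H$ on $V(G)$ of size $\Ot(m^{1+1/\kappa})$, with weights in $[\lambda,\beta\lambda]$, such that the following hold.
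\begin{enumerate}
\item[(a)] With probability at least $1-m^{-10}$, for every $Z\subseteq E(G)$ there is $Z'\subseteq E(H)$ with $\odd(Z')=\odd(Z)$ and $w_H(Z')\le(1+\eta)\omega(Z)+\beta\lambda|\odd(Z)|$.
\item[(b)] Given $Z'\subseteq E(H)$, we can compute within the same time bound a set $Z\subseteq E(G)$ with $\odd(Z)=\odd(Z')$ and $\omega(Z)\le w_H(Z')$.
\end{enumerate}
\end{lemma}

\paragraph*{Construction.}
Let $t_i=q^i\lambda$, and apply Lemma~\ref{lem:query} with $t=t_\kappa$. Set $A_0=V(G)$ and $A_\kappa=\emptyset$. For $0<i<\kappa$, let $A_i$ contain each vertex of $A_{i-1}$ independently with probability $m^{-1/\kappa}$. Let $b=\lceil c_1m^{1/\kappa}\ln m\rceil$ for a sufficiently large constant $c_1$. For each $i<\kappa$, we query $A_i$, and we query $\lceil c_1b\ln m\rceil$ independent random subsets of $A_i$ with sampling rate $1/b$.

For each returned path $\Pi$, and for each edge of $G$ viewed as a path $\Pi$, we add to $H$ an edge of weight $\omega(\Pi)+14\lambda$ between the endpoints of $\Pi$. We omit loops, and store $\Pi$ with its edge.

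\begin{proof}[Proof of Lemma~\ref{lem:shortcut}]
The bounds on the time, size, and weights follow from the construction. Every stored path has $O(\lambda/\delta)$ edges, so part~(b) follows from Lemma~\ref{lem:merge}.

For part~(a), define the \emph{level} of a vertex $v$ as the smallest $i$ with $\dist(A_{i+1},v)>t_{i+1}$. If the level of $v$ is at least $i$, then $\dist(A_i,v)\le t_i$. With the required probability, the following holds for every $v$, where $i$ is its level.
\begin{quote}
$(*)$ For every $x\in A_i$ with $\dist(x,v)\le t_{i+1}-\lambda$, some query returns a path from $x$ to $v$ of weight at most $\dist(x,v)+\lambda$.
\end{quote}
Indeed, consider the set of vertices of $A_i$ within distance $t_{i+1}$ of $v$. It avoids $A_{i+1}$, so it has at most $b$ elements with high probability. For $i=\kappa-1$, we use instead that $|A_{\kappa-1}|\le b$ with high probability. Each random subset then meets this set in exactly $\{x\}$ with probability at least $1/(eb)$. In that case, the returned path has weight at most $t_{i+1}$ and must start at $x$. A union bound gives $(*)$.

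Consider a path $\Pi=(v_0,\dots,v_N)$, and write $\Pi[k,l]$ for its subpath from $v_k$ to $v_l$. Let $y_k=\max_{k'\le k}\omega(\Pi[0,k'])$. Since every subpath has weight at least $-2\lambda$,
\[
y_N\le\omega(\Pi)+2\lambda\qquad\text{and}\qquad\omega(\Pi[k,l])\le y_l-y_k+2\lambda\quad(k\le l).
\]
An \emph{$i$-block} is a maximal interval of indices on which $\lfloor2y_k/t_{i+1}\rfloor$ is constant. There are at most $2(\omega(\Pi)+2\lambda)/t_{i+1}+1$ such blocks.

We walk from $v_0$ to $v_N$ in $H$. Suppose that we are at $v_k$ with $k<N$, and let $i$ be its level. Let $l$ be the last index in the same $i$-block such that $v_l$ has level at least $i$. The query for $A_i$ returned a path of weight at most $t_i+\lambda$ from some $x\in A_i$ to $v_l$. By~\eqref{eq:triangle},
\[
\dist(x,v_k)\le\omega(\Pi[k,l])+t_i+5\lambda\le t_{i+1}/2+t_i+7\lambda\le t_{i+1}-\lambda.
\]
By $(*)$, we can go from $v_k$ through $x$ to $v_l$ in $H$ at weight at most $\omega(\Pi[k,l])+2t_i+35\lambda$. If $l<N$, we also take the edge to $v_{l+1}$. The weight of this move exceeds that of the traversed part of $\Pi$ by at most $2t_i+49\lambda\le51t_i$.

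By the choice of $l$, at most one move of level $i$ starts in each $i$-block. Hence the walk has weight at most
\[
\omega(\Pi)+\sum_{i<\kappa}51t_i\Bigl(\frac{2(\omega(\Pi)+2\lambda)}{t_{i+1}}+1\Bigr)\le(1+\eta)\omega(\Pi)+\beta\lambda.
\]
Finally, $Z$ is the disjoint union of $|\odd(Z)|/2$ paths and an edge set without odd vertices, whose weight is nonnegative. We let $Z'$ be the symmetric difference of the walks for these paths.
\end{proof}

\subsection{Choosing the Penalty}
The error in Lemma~\ref{lem:shortcut} is $\beta\lambda$ per odd vertex. To complete the compression, we choose $\lambda$ so that few defects remain.

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
By~\eqref{eq:hyp}, $w(K)\ge-P|\df(K)|$. It therefore suffices to prove part~(a) with a factor $1+O(\eta)$, since we may decrease $\eta$ and increase $C$.

We first make $G$ subcubic. Replace each vertex $v$ by a binary tree with root $v$ and depth at most $k=\lceil\log_2m\rceil+1$, and attach its edges to distinct leaves. Give each tree edge the weight $\sigma=\eta\theta/(2k)$. Any $K\subseteq E$ extends to an edge set with the same defects by adding at most $2k|K|$ tree edges, whose weight is at most $\eta\Phi_P(K)$. Conversely, contracting the trees increases neither the weight nor the number of defects, and it preserves the defects if they lie in $V$. In particular, the new graph satisfies~\eqref{eq:hyp} with $\sigma$ in place of $\theta$. So we may assume that $G$ is subcubic.

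Let $s=\lceil(6\beta+9)/\eta\rceil$ and $\delta=\theta/(4s)$. For $i=0,\dots,s$, let $\lambda_i=2^iP$. Lemma~\ref{lem:local} with $\xi=\delta/9$ gives a set $J_i$ such that
\begin{equation}\label{eq:near}
\Phi_{\lambda_i}(J_i)\le\Phi_{\lambda_i}(K)+\delta|J_i\oplus K|\qquad\text{for all }K\subseteq E.
\end{equation}
Choose $i\ge1$ to minimize $\lambda_i|\df(J_i)|$. Set $\lambda=\lambda_i$, $J=J_i$, $T'=\df(J)$, and $W=\Phi_P(J)\ge0$. Define the residual weights
\[
\omega(e)=\begin{cases}-w(e)+2\delta&\text{if }e\in J,\\ \phantom{-}w(e)+2\delta&\text{otherwise.}\end{cases}
\]
They are $(\lambda,\delta)$-stable: we have $|\omega|\le2P\le\lambda$, and~\eqref{eq:stable} follows from~\eqref{eq:near} with $K=J\oplus Z$. Let $H$ be the graph given by Lemma~\ref{lem:shortcut}. Since $s$ is a constant, the bounds on the time, size, and weights hold.

For part~(b), obtain $Z$ from $K'$ by Lemma~\ref{lem:shortcut}(b), and let $K=J\oplus Z$. Then $\df(K)=T'\oplus\odd(K')$ and $w(K)\le w(J)+\omega(Z)\le W+w_H(K')$.

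For part~(a), fix $K$, and let $Y=\df(K)$ and $U=\Phi_{\lambda_s}(K)$. Write $\phi_i=\Phi_{\lambda_i}(J_i)$. By~\eqref{eq:hyp}, we have $\delta|K|\le U/(4s)$ and $0\le\delta|J_i|\le\phi_i/(4s)$. Then~\eqref{eq:near} gives $\phi_i\le U+(\phi_i+U)/(4s)$, so
\[
\phi_i\le2U\qquad\text{and}\qquad\delta|J_i|\le U/(2s).
\]
Applying~\eqref{eq:near} to $J_{i-1}$, with $J_i$ as the competitor, yields
\[
\phi_{i-1}\le\phi_i-\tfrac12\lambda_i|\df(J_i)|+U/s.
\]
Summing over $i=1,\dots,s$ gives $\sum_{i=1}^s\lambda_i|\df(J_i)|\le6U$. Hence $\lambda|T'|\le6U/s$.

Now let $Z=J\oplus K$. Then $\odd(Z)=T'\oplus Y$ and $\omega(Z)\le w(K)-w(J)+3U/(2s)$. Lemma~\ref{lem:shortcut}(a) gives a set $K'$ with defects $Y$. Using $-w(J)\le P|T'|$ and $2P\le\lambda$, we obtain
\begin{align*}
W+w_H(K')
&\le w(J)+P|T'|+(1+\eta)\bigl(w(K)-w(J)\bigr)+3U/s+\beta\lambda(|T'|+|Y|)\\
&\le(1+\eta)w(K)+(\beta+1)\lambda|T'|+3U/s+\beta\lambda|Y|\\
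&\le(1+\eta)w(K)+\eta U+\beta\lambda|Y|\\
&\le(1+2\eta)w(K)+(\beta+1)2^sP|Y|.\qedhere
\end{align*}
\end{proof}

\section{Reduction to Bundles of Bounded Length}\label{sec:bundles}
It remains to prove Lemma~\ref{lem:bundles}. We estimate $\OPT$ within a polynomial factor, compute distance labels for the relevant range, and group these labels into bundles. Let $\eta'\le1$ be a sufficiently small positive constant depending on $\eta$ and $p$.

\paragraph*{Estimating the optimal cost.}
We compute a spanning tree on $X$ in which any two points $u,v$ are connected by edges of length at most $2d(u,v)$. In a doubling metric, we take a minimum spanning tree of a $2$-spanner~\cite{GR08}. In a planar graph, we take a minimum spanning tree of the metric on $X$~\cite{Mehlhorn88}. Both take $O(n\log n)$ time.

Let $\tau$ be the smallest nonnegative number such that, after deleting the tree edges longer than $\tau$, every odd component has a point with $\pi(v)\le\tau^p$. We find it by a sweep with a union-find structure. Lemma~\ref{lem:tree} gives a matching of cost at most $n(2\tau)^p$, so we are done if $\tau=0$. On the other hand, the value $2\,\OPT^{1/p}$ satisfies the condition: each pair of an optimal matching stays within one component, so every odd component contains one of its unmatched points. Thus
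\[
\tau/2\le\OPT^{1/p}\le2n\tau.
\]
We multiply the distances by a common factor, and the penalties by its $p$-th power, so that $\tau=n/\eta'$. Let $\Lambda=2n\tau$.

\paragraph*{Computing labels.}
A \emph{label} of $v\in X$ is a pair $(x,\alpha)$, where the \emph{hub} $x$ is a point of the space and $\alpha\ge d(v,x)$. In $\Ot(n)$ time, we compute $\Ot(1)$ labels per point such that any $u,v\in X$ with $d(u,v)\le\Lambda$ have labels $(x,\alpha)$ and $(x,\alpha')$ with
\begin{equation}\label{eq:labels}
\alpha+\alpha'\le(1+\eta')d(u,v)+1.
\end{equation}

In a doubling metric, for each power of two $r\in[1,2\Lambda]$, we compute a subset of $X$ with pairwise distances at least $\eta'r/8$ such that every point of $X$ is within distance $\eta'r/4$ of it. Each point $v$ gets the label $(x,d(v,x))$ for each of the $O(1)$ points $x$ of this subset within distance $2r$. Both steps take $O(n\log n)$ time with the dynamic approximate nearest-neighbor structure of Cole and Gottlieb~\cite{CG06}, as in~\cite[Section~6]{OPS26}. To verify~\eqref{eq:labels}, take the smallest $r\ge\max\{1,d(u,v)\}$ and a hub within distance $\eta'r/4$ of $u$.

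In a planar graph, we use the distance oracle of Thorup~\cite{Thorup04}. In $\Ot(n)$ time, it computes a family of paths, and $O(\log n)$ \emph{connections} for each vertex $v$. A connection consists of a vertex $y$ on one of the paths and an upper bound on $d(v,y)$. Any $u,v$ have connections to vertices $y,y'$ on a common path such that the two bounds, plus the length of that path between $y$ and $y'$, sum to at most $(1+\eta')d(u,v)$. We build a balanced search tree on the vertices of each path. A connection to $y$ yields one label for each ancestor $x$ of $y$, including $y$, by adding the length of the path between $y$ and $x$. The lowest common ancestor of $y$ and $y'$ lies between them, which gives~\eqref{eq:labels}.

\begin{proof}[Proof of Lemma~\ref{lem:bundles}]
Discard the labels with $\alpha>3\Lambda$, and round each remaining value up to $(1+\eta')^i$ for an integer $i\ge0$. For each hub $x$ and each pair of values $\alpha,\alpha'$ occurring with it, create the bundle $(L,R,\alpha+\alpha')$, where $L$ and $R$ are the sets of points with labels $(x,\alpha)$ and $(x,\alpha')$. Each label takes part in $O(\log n)$ bundles, so their total size is $\Ot(n)$. Let $X_0=\{v:\pi(v)\le\Lambda^p\}$ and $\ell(v)=\max\{1,\pi(v)^{1/p}\}$. All lengths lie in $[1,\Delta]$ for $\Delta=12\Lambda=O(n^2)$.

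Let $M^*$ be an optimal matching. Since $\OPT\le\Lambda^p$, its unmatched points lie in $X_0$, and its pairs have distance at most $\Lambda$. By~\eqref{eq:labels}, each pair $\{u,v\}$ is contained in a bundle of length at most $(1+3\eta')d(u,v)+4$. Minkowski's inequality and $n=\eta'\tau\le2\eta'\,\OPT^{1/p}$ give
\[
(w^*)^{1/p}\le(1+3\eta')\OPT^{1/p}+4n\le(1+11\eta')\OPT^{1/p}.
\]
Thus $w^*\le\Delta^p$, and $w^*\le(1+\eta)\OPT$ for sufficiently small $\eta'$.
\end{proof}

\end{document}
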